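\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\FF}{\mathbb{F}_p}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Pol}{\mathsf{Pol}}
\newcommand{\Perf}{\mathsf{Perf}}
\newcommand{\QCoh}{\mathsf{QCoh}}
\newcommand{\Ind}{\mathsf{Ind}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Ver}{\mathsf{Ver}}
\newcommand{\LSym}{\mathrm{LSym}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\cone}{\mathrm{cone}}
\newcommand{\tate}{\mathsf{t}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\sch}{\mathfrak{s}}
\newcommand{\tH}{\widehat{H}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
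\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{Fiber functors for $\Theta$-categories of moderate growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove an existence theorem for fiber functors on $\Theta$-categories in characteristic $p$. Consider a rigid $\Theta$-category of moderate growth on which strict polynomial functors operate. It has a fiber functor over a field as soon as its homotopy category has a graded cohomology theory with a K\"unneth formula, valued in an arbitrary tensor category. We deduce an intrinsic Tannakian criterion in the style of Deligne, in which neither super vector spaces nor Verlinde categories appear.
\end{abstract}

\tableofcontents

\section*{Introduction}

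Tannakian duality has two halves. One reconstructs a group, or a gerbe, from a tensor category with a fiber functor. The other decides from the category alone whether a fiber functor exists. In characteristic zero the second half is due to Deligne \cite{De90,De02}: moderate growth gives a fiber functor to super vector spaces. In characteristic $p$ the answer is more complicated. Coulembier characterized Tannakian categories by means of Frobenius twists \cite{Co}. Coulembier, Etingof and Ostrik proved that a category of moderate growth maps to the Verlinde category $\Ver_p$ if it is Frobenius exact \cite{CEO}. Without this hypothesis one meets the higher Verlinde categories $\Ver_{p^n}$ (see \cite{BEO,CF}).

For the higher stacks and schematic homotopy types of \cite{To}, the first half is now available in all characteristics. Nuiten and To\"en introduced $\Theta$-categories for this purpose and proved a neutral duality statement \cite{NT}. With Vezzosi they then obtained a general duality theorem, including the non-neutral case \cite{NTV}, and Mundinger and Sahai proved reconstruction theorems for derived stacks \cite{MS}. Each of these results starts from a fiber functor or from a stack. In characteristic zero there are also results that start from the $\infty$-category alone, such as \cite{Iw} (see also \cite{Hy}). In characteristic $p$, the exotic tensor categories above stand in the way, and so do the power operations on $E_\infty$-rings (see \cite{Ri}). \\

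This paper treats the second half in characteristic $p$. We work with \emph{polynomial} $\Theta$-categories (Definition \ref{d-theta}), in which the derived symmetric powers are part of an action of all strict polynomial functors. This is the structure present on the perfect complexes over any stack, and a notion of this kind is suggested in the last remark of \cite{NT}. A \emph{K\"unneth functor} is a monoidal homological functor from the homotopy category to some abelian tensor category, under which the shift has infinite order. The main result, Theorem \ref{t-main}, is the following.

\begin{quote}
\emph{A polynomial $\Theta$-category of moderate growth admits a $\Theta$-functor to $\QCoh^{\LSym}(K)$, for some field $K$, if and only if it admits a K\"unneth functor.}
\end{quote}

No $t$-structure is assumed. The target of the K\"unneth functor need not be Frobenius exact, and no compatibility with the $\Theta$-structure is required. Thus the existence of a fiber functor depends only on the underlying tensor triangulated category. A bounded $t$-structure with exact tensor product provides a K\"unneth functor for free, and we obtain an analogue of Deligne's theorem (Corollary \ref{c-deligne}): if $\LSym^p$ is right $t$-exact, a $t$-exact fiber functor exists precisely when the heart has moderate growth. This is simpler than the abelian statement, even in characteristic zero, as the target consists of ordinary complexes of vector spaces.

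As in \cite{De02}, we trivialize objects over commutative algebras, and the difficulty is to prove that these algebras are not zero. Our tool is the Tate construction of the $p$-th tensor power. In \S2 we show that it does not vanish on suitable Frobenius twists. This is a dimension count on a projective variety built from the permutation complexes of Balmer and Gallauer \cite{BG}. In \S3 we compare two filtrations on the Tate construction, using the main theorem of \cite{CEO}. Their relative position defines integer \emph{slopes}, which turn out to be the homological degrees seen by the fiber functor. In \S4 the slopes give non-nilpotent elements in free $\Theta$-algebras, and inverting these elements produces the fiber functor. \\

Two limitations should be mentioned. We do not know whether moderate growth alone implies the existence of a K\"unneth functor, and we have no control on the size of the field $K$. We come back to these points in Remark \ref{r-final}.

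\section{Polynomial $\Theta$-categories}

We fix a prime $p$ and write $C\subset\Sigma_p$ for the cyclic group of order $p$. Complexes are indexed homologically. A \emph{tensor category} is a rigid abelian symmetric monoidal category in which $\mathrm{End}(\one)$ is an algebraically closed field of characteristic $p$. In such a category $\otimes$ is exact, $\one$ is simple, and a tensor product of non-zero morphisms is non-zero. In a rigid category, the \emph{name} of $f\colon X\to Y$ is the corresponding morphism $\one\to X^\vee\otimes Y$.

\subsection{Polynomial operations}

Let $\Pol(m)$ be the category of strict polynomial functors in $m$ variables over $\FF$ \cite{FS}, and let $D(\Pol(m))$ be the ind-completion of $D^b(\Pol(m))$. Schur algebras have finite global dimension, so in each degree $D(\Pol(m))$ is the unbounded derived category of a Schur algebra. We write $S^n$ for the symmetric power and $\Fr\subset S^p$ for the Frobenius twist.

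An object of $D^b(\Pol(m))$ defines a functor from $m$-tuples of finite projective $R$-modules to $\Perf(R)$, naturally in the commutative $\FF$-algebra $R$. This functor has a unique polynomial extension $\Perf(R)^m\to\Perf(R)$ (see \cite{BGMN}, and \cite{BCN} for explicit models). By uniqueness, these derived functors are compatible with tensor products and substitution. Let $\cP$ be the $(\infty,2)$-category whose objects are the functors $R\mapsto\Perf(R)^m$, for $m\geq0$. Its $1$-morphisms are the natural transformations generated by the derived functors under composition, products, finite limits and colimits, and retracts, and it contains all $2$-morphisms between these. We write $\cP(m)$ for the stable $\infty$-category of $1$-morphisms $\Perf^m\to\Perf$.

\begin{df}
A \emph{polynomial category} is a small, stable, idempotent complete $\infty$-category $\DD$, with a product preserving $(\infty,2)$-functor from $\cP$ to $\infty$-categories sending $\Perf$ to $\DD$, such that the following conditions hold.
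\begin{enumerate}
\item The functors $\cP(m)\to\Fun(\DD^m,\DD)$ are exact.
\item The operations $\otimes$ and $\Fr$ on $\DD$ are exact in each variable.
\end{enumerate}
\end{df}

Such a $\DD$ is symmetric monoidal and $\FF$-linear. Extending by filtered colimits, we can evaluate any $\Phi\in D(\Pol(m))$ on objects of $\DD$, with values in $\Ind(\DD)$. Polynomial categories are stable under limits and filtered colimits. In particular $\Perf(F)$ is one, for every stack $F$ over $\FF$.

On $\Perf(R)$, the operation $\Fr$ is base change along the Frobenius of $R$. Since Frobenius is an endomorphism of the identity functor of $\FF$-algebras, $\Fr$ commutes coherently with all of $\cP$. So $\Fr\colon\DD\to\DD$ is a morphism of polynomial categories, and the \emph{perfection}
$$\DD_\infty:=\mathrm{colim}\big(\DD\xrightarrow{\Fr}\DD\xrightarrow{\Fr}\cdots\big)$$
is a polynomial category on which $\Fr$ is an equivalence.

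Recall from \cite{NT} that a $\Theta$-category $T^\Theta$ consists of a presentable symmetric monoidal $\infty$-category $T$ and a sifted colimit preserving monad under the $E_\infty$-monad, such that the forgetful functor from its algebras, called $\Theta$-algebras, to $E_\infty$-algebras preserves colimits. It is $\FF$-linear if it is given a $\Theta$-functor from $\QCoh^{\LSym}(\FF)$. It is rigid if $T$ is compactly generated and the subcategory $T^c$ of compact objects coincides with that of dualizable objects.

\begin{df}\label{d-theta}
A \emph{polynomial $\Theta$-category} is a rigid $\FF$-linear $\Theta$-category $T^\Theta$, with a structure of polynomial category on $T^c$ inducing its $\FF$-linear symmetric monoidal structure. We require that the free $\Theta$-algebra on $X\in T^c$ be isomorphic to $S(X):=\bigoplus_nS^n(X)$ as an algebra in the homotopy category of $T$.

A \emph{fiber functor} is an $\FF$-linear $\Theta$-functor $T^\Theta\to\QCoh^{\LSym}(K)$, where $K$ is a field.
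\end{df}

The $\Theta$-categories of ind-perfect complexes constructed in \cite[\S2.1]{NT}, for stacks over $\FF$, are polynomial.

\subsection{K\"unneth functors and moderate growth}

\begin{df}
Let $\DD$ be a rigid polynomial category.
\begin{enumerate}
\item We say that $\DD$ has \emph{moderate growth} if for each $X\in\DD$ there is an $n$ and a non-zero idempotent of $\FF[\Sigma_n]$ which acts by zero on $X^{\otimes n}$.
\item A \emph{K\"unneth functor} on $\DD$ is a symmetric monoidal homological functor $H$ from the homotopy category of $\DD$ to a tensor category $A$, such that no positive power of $\ell:=H(\one[1])$ is isomorphic to $\one$.
\end{enumerate}
For a polynomial $\Theta$-category these terms refer to $T^c$.
\end{df}

The basic example of a K\"unneth functor is a cohomology theory with a K\"unneth formula, valued in the $\ZZ$-graded objects of a tensor category. For an object $V$ of a tensor category of finite length, the condition in (1) is equivalent to an exponential bound on the length of $V^{\otimes n}$ \cite[\S4]{CEO}.

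\emph{From now on, $\DD$ is a rigid polynomial category of moderate growth and $H\colon\DD\to A$ is a K\"unneth functor.} We extend $H$ by filtered colimits to a monoidal homological functor $\Ind(\DD)\to\Ind(A)$.

If $V\in A$ has length at least $n$, then $V^{\otimes n}$ has a non-zero $\Sigma_n$-subquotient induced from the trivial group. An idempotent which kills $X^{\otimes n}$ also kills $(\Fr^rX)^{\otimes n}$. Therefore
\begin{equation}\label{e-length}
\text{the length of $H(\Fr^rX)$ is finite, and bounded independently of $r$.}
\end{equation}
We always replace $A$ by the category of subquotients of the objects $H(X)$, which has finite length and moderate growth. We put $V\langle j\rangle=V\otimes\ell^{j}$. For $V\neq0$ these objects are pairwise non-isomorphic, since otherwise infinitely many powers of $\ell$ would embed in $V\otimes V^\vee$.

We shall compare $H$ with functors that are not monoidal. Call a non-zero homological functor $h$, on a stable $\FF$-linear symmetric monoidal $\infty$-category, \emph{$\otimes$-homological} if the morphisms it kills form a tensor ideal. For a simple $\FF[\Sigma_n]$-module $D$ let $e_D$ be a corresponding primitive idempotent. Let $\sch_h(X)$ be the set of those $D$, for all $n\geq0$, such that $e_D$ is non-zero on $h(X^{\otimes n})$.

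\begin{lem}\label{l-schur}
Let $h$ and $h'$ be $\otimes$-homological.
\begin{enumerate}
\item For a triangle $X\to Y\to Z$ we have $\sch_h(Y)\subset\sch_h(X\oplus Z)$, with equality if $h$ kills $Z\to X[1]$.
\item If $\sch_h(X)\subset\sch_{h'}(X')$, then $\sch_h(X\oplus\one[1])\subset\sch_{h'}(X'\oplus\one[1])$.
\item If $\sch_h(X\oplus\one[1])\subset\sch_h(X)$, then $\sch_h(X)$ contains all simple modules.
\end{enumerate}
\end{lem}

\begin{proof}
The object $Y^{\otimes n}$ has a finite equivariant filtration with associated graded $(X\oplus Z)^{\otimes n}$, which gives the inclusion in (1). If $h$ kills $Z\to X[1]$, it sends every tensor multiple of $Y\to Z$ to an epimorphism. After applying $h$, a summand $Z^{\otimes j}\otimes X^{\otimes n-j}$ of the $j$-th graded piece is thus covered by $Y^{\otimes j}\otimes X^{\otimes n-j}$, which maps to the $j$-th step of the filtration. So $h$ kills all the connecting maps, and we have equality.

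For (2), the image of $e_D$ on $(X\oplus\one[1])^{\otimes n}$ is $\bigoplus_a(Q_a\otimes_{\Sigma_a}X^{\otimes a})[n-a]$, where the $Q_a$ are projective modules depending only on $D$. In case (3), repeated use of (2) gives $\sch_h(X\oplus\one[1]^{\oplus n})\subset\sch_h(X)$ for all $n$. But $(\one[1]^{\oplus n})^{\otimes n}$ has $\FF[\Sigma_n]\otimes\one[n]$ as a summand.
\end{proof}

The next lemma is a special case of the uniqueness of homological residue fields, for which see \cite{Hy,NoS}. We include the short proof.

\begin{lem}\label{l-compare}
Let $h$ be a $\otimes$-homological functor on $\DD$ which kills the same objects as $H$. Then $H$ kills every morphism killed by $h$.
\end{lem}

\begin{proof}
We have $\sch_h=\sch_H=:\sch$. Passing to names, suppose that $g\colon\one\to Y$ is killed by $h$ and not by $H$, and let $Q$ be its cone. Since $H(g)$ is a monomorphism, Lemma \ref{l-schur}(1) for $H$ gives $\sch(Q)\subset\sch(\one\oplus Q)=\sch(Y)$. For $h$ it gives $\sch(Q)=\sch(Y\oplus\one[1])$. By Lemma \ref{l-schur}(3) this contradicts moderate growth.
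\end{proof}

All our spectral sequences converge for the following reason.

\begin{lem}\label{l-conv}
Fix $X\in\DD$, a degree $n$ and a simple object $L\in A$. There is an integer $c$ such that $L$ is not a subquotient of $H(\Phi(X))$, for any $\Phi\in D(\Pol(1))$ of degree $n$ without homology in $[-c,c]$.
\end{lem}

\begin{proof}
Such a $\Phi$ is built by extensions and filtered colimits from the objects $F[j]$, where $|j|>c$ and $F$ is one of the finitely many simple functors of degree $n$. For $\tau_{>c}\Phi$ use a projective resolution, and for $\tau_{<-c}\Phi$ use its truncations. Finally, $L$ occurs in $H(F(X))\langle j\rangle$ for only finitely many $j$.
\end{proof}

\subsection{The Tate construction}

Let $P$ be the $2$-periodic Tate resolution of $\FF$ over $\FF[C]$, indexed so that the subcomplex $P_{\leq0}$ is an injective resolution of $\FF$. We define $\tate\in D(\Pol(1))$ by
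$$\tate(V)=(V^{\otimes p}\otimes P)^C.$$
Its homology in degree $j$ is $\tH^{-j}(C,\FF)\otimes\Fr\simeq\Fr$, where $\tH$ is Tate cohomology. The canonical and the stupid filtration of $\tate$ give two spectral sequences converging to $H(\tate X)$, with respective initial terms
\begin{equation}\label{e-ss}
H(\Fr X)\langle j\rangle\qquad\text{and}\qquad\tH^{-j}(C,H(X)^{\otimes p})\langle j\rangle,\qquad j\in\ZZ.
\end{equation}
The bounded truncations of $\tate$ are exact functors on $\DD$, because $\Fr$ is. So $X\mapsto H(\tate X)$ is homological, by Lemma \ref{l-conv}.

The homotopy equivalence $P\otimes P\simeq P$ (see \cite{BK}) gives a unital cup product $\tate X\otimes\tate Y\to\tate(X\otimes Y)$. A morphism $g\colon\one\to Y$ has a \emph{class}
$$[g]\colon\one\to H(\tate\one)\to H(\tate Y).$$
We also need coefficients. For a finite $\FF[C]$-module $M_0$ and a finite $\FF[C\times C]$-module $M$, put
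\begin{align*}
\tate(V;M_0)&=(V^{\otimes p}\otimes M_0\otimes P)^C,\\
\tate_M(V,V')&=\big(V^{\otimes p}\otimes V'^{\otimes p}\otimes M\otimes(P\boxtimes P)\big)^{C\times C}.
\end{align*}
Short exact sequences of coefficients give triangles. For $M=\FF$ we get $\tate(V)\otimes\tate(V')$. If $M$ is induced from $M_0$ along the diagonal, we get $\tate(V\otimes V';M_0)$.

\begin{lem}\label{l-tate}
Let $X,Y,Z\in\DD$ and $g\colon\one\to Y$.
\begin{enumerate}
\item If $H(\tate X)=0$, then $H(\tate(X\otimes Z))=0$.
\item If $[g]=0$, then $H\tate$ kills the tensor ideal generated by $g$. In particular, $H(\tate X)=0$ if and only if the name of $\mathrm{id}_X$ has class zero.
\item If $[g^{\otimes p-1}]\neq0$, then $H(\tate\one)\to H(\tate Y)$ is a monomorphism, and $H(\tate(Y^\vee))\to H(\tate\one)$ is an epimorphism.
\end{enumerate}
\end{lem}

\begin{proof}
Point (1) holds because every $M$ is an iterated extension of trivial modules. Point (2) holds because $H\tate(g\otimes Z)$ is the cup product with $[g]$; its last assertion also uses (1).

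For (3), note that $H(\tate\one)=\bigoplus_j\tH^{-j}(C,\FF)\otimes\one\langle j\rangle$ is a sum of distinct simple objects. So the kernel of $H\tate(g)$ is given by a graded ideal of $\tH^*(C,\FF)$. If it is non-zero, it contains the class $\kappa\in\tH^1$ of a non-split extension $0\to\FF\to J\to\FF\to0$. Then $[g]$ lands in the image of $H\tate(Y;J)$. Hence $[g^{\otimes p-1}]$ lands in the image of $H\tate(Y^{\otimes p-1};J^{\otimes p-1})$. This image is zero, as $J^{\otimes p-1}\to\FF$ factors through the free module $S^{p-1}J$. This proves the first assertion.

The second follows by duality. If $Q$ is a bounded stupid truncation of $P$, then $(Y^{\otimes p}\otimes Q)^C$ lies in $\DD$ and is naturally dual to $((Y^\vee)^{\otimes p}\otimes Q^\vee)^C$. Moreover $P^\vee$ is a shift of $P$. By Lemma \ref{l-conv}, the multiplicity of a given simple object in the kernel or cokernel under consideration can be computed with a large $Q$ in place of $P$.
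\end{proof}

\section{Non-vanishing of the Tate construction}

\subsection{Permutation complexes}

Let $E$ be an elementary abelian $p$-group of rank $r$, and let $I$ be the set of non-zero characters $E\to\FF$. We work in the homotopy category of complexes of permutation $\FF[E]$-modules, and put $\pi_*W=H_*(W^E)$. Following \cite{BG}, we attach to $\chi\in I$ the complex
$$u_\chi=\big(\FF[E/\ker\chi]\xrightarrow{\sigma-1}\FF[E/\ker\chi]\to\FF\big)$$
in degrees $2,1,0$, where $\chi(\sigma)=1$. It comes with maps $a_\chi\colon\one\to u_\chi$ and $b_\chi\colon\one[2]\to u_\chi$, given by the term of degree zero and by the norm element. The complex $u_\chi$ is invertible. So the symmetry of $u_\chi^{\otimes2}$ is a scalar, and this scalar is $1$, as one sees on homology. Thus all the $a_\chi$ and $b_\chi$ commute. The cone of $a_\chi$ is built from $\FF[E/\ker\chi]$, and the cone of $b_\chi$ is contractible on $\ker\chi$. Hence
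\begin{equation}\label{e-ab}
\cone(a_\chi)\otimes\cone(b_\chi)\simeq0.
\end{equation}
Inverting $a_\chi$ in $\one$ gives $\cone(Q_\chi\to\one)$, where $Q_\chi$ is the projective resolution of $\FF$ over $E/\ker\chi$. Inverting both $a_\chi$ and $b_\chi$ gives the inflation $P_\chi$ of $P$ along $\chi$. Let $\Lambda_E$ be obtained by inverting all the $a_\chi$. The graded ring $R_E=\pi_*\Lambda_E$ contains the elements $v_\chi=b_\chi/a_\chi$, of degree $2$.

This ring was computed by Holler and Kriz \cite{HK}; see also \cite{PS} for the subring generated by the $v_\chi$. We reprove what we need. Below, $\beta$ is the Bockstein, and we normalize the $b_\chi$ so that $a_\chi/b_\chi$ becomes $\beta\chi$ in the derived category of $E$.

\begin{lem}\label{l-ring}
The natural map $R_E\to H^*(E,\FF)[(\beta\chi)^{-1}:\chi\in I]$, which sends $v_\chi$ to $(\beta\chi)^{-1}$, is injective. The ring $R_E$ is free of finite rank over a polynomial ring $\FF[\theta_1,\dots,\theta_r]$, in which each $\theta_i$ is a sum of elements $v_\chi$.
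\end{lem}

\begin{proof}
We use induction on $r$. Let $\bar E=E/E_1$ with $E_1$ of order $p$. Let $\Xi$ be the set of the $p^{r-1}$ characters with a fixed non-zero restriction to $E_1$. Then
$$\Lambda_E\simeq\Lambda_{\bar E}\otimes\bigotimes_{\chi\in\Xi}\cone(Q_\chi\to\one).$$
For $\chi\neq\chi'$ in $\Xi$, the complex $\Lambda_{\bar E}\otimes Q_\chi\otimes Q_{\chi'}$ is contractible, since $\ker\chi\cap\ker\chi'$ has proper image in $\bar E$. Also $\pi_*(\Lambda_{\bar E}\otimes Q_\chi)=R_{\bar E}\otimes H_*(C,\FF)$. So in each degree, $R_E$ is at most as large as the free $R_{\bar E}$-module on one generator of degree $0$ and $p^{r-1}$ generators of each positive degree.

The group $\pi_1u_\chi$ provides an element $s_\chi\in R_E$ mapping to $\chi/\beta\chi$. By uniqueness of partial fractions, the images of
$$1,\qquad v_\chi^{i+1},\qquad s_\chi v_\chi^i\qquad(\chi\in\Xi,\ i\geq0)$$
are linearly independent over the localized cohomology ring of $\bar E$. These elements are therefore a basis of $R_E$ over $R_{\bar E}$, and the map in the statement is injective. For $\chi\neq\chi'$ in $\Xi$ and $\eta=\chi'-\chi$, we deduce
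$$v_\chi v_{\chi'}=v_\eta(v_\chi-v_{\chi'}),\qquad v_\chi s_{\chi'}=v_\eta(s_\chi-s_{\chi'})+s_\eta v_\chi.$$
Both products vanish in $R_E\otimes_{R_{\bar E}}\FF$. So $\theta_r=\sum_{\chi\in\Xi}v_\chi$ acts on this quotient injectively, with finite cokernel. It follows that $R_E$ is free of finite rank over $R_{\bar E}[\theta_r]$.
\end{proof}

To a permutation complex $W$ we attach the complex of strict polynomial functors
$$\Phi_W(V)=(V^{\otimes E}\otimes W)^E,$$
of degree $p^r$. We call $W$ \emph{geometric} if it is contractible on every proper subgroup of $E$. For example $\Lambda_E$ is geometric.

\begin{lem}\label{l-geom}
If $W$ is geometric, then $H_j(\Phi_W)\simeq\Fr^r\otimes\pi_jW$, naturally in $W$.
\end{lem}

\begin{proof}
The cross terms of $(V\oplus V')^{\otimes E}$ are induced from proper subgroups, so $H_j(\Phi_W)$ is additive. An additive strict polynomial functor $F$ of degree $p^r$ is canonically $\Fr^r\otimes F(\FF)$.
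\end{proof}

\subsection{Supports}

\begin{prop}\label{p-nonzero}
Let $Z\in\DD$. If $H(\Fr^rZ)\neq0$ for infinitely many $r$, then $H(\tate\,\Fr^cZ)\neq0$ for infinitely many $c$.
\end{prop}

\begin{proof}
As we can replace $Z$ by a Frobenius twist, it is enough to find one $c$. Let $d$ be the bound in \eqref{e-length}. Choose $r\geq2d$ and a simple subquotient $L$ of $H(\Fr^rZ)$. Let $k=\mathrm{End}_A(\one)$. Let $F$ be an exact functor from $A$ to $k$-vector spaces such that $\dim F(V)$ is the multiplicity of $L$ in $V$: take the dual of the space of maps to the injective hull of $L$. We extend $F$ by filtered colimits, and put
$$h_n(Y)=F(H(Y[-n])),\qquad\hh_n(W)=h_n(\Phi_W(Z)),$$
where $E$ has rank $r$. The graded vector space $\hh(W)$ is finite dimensional when $W$ is a bounded complex of finite modules. The space $h_*(\Fr^rZ)$ is non-zero, of dimension at most $d$. \\

\emph{Step 1: a coherent sheaf.} For $W$ a bounded complex of finite modules, consider the multigraded module
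$$M(W)=\bigoplus_{i\in\NN^I}\hh(W\otimes u^{i}),\qquad u^i=\bigotimes_\chi u_\chi^{\otimes i_\chi},$$
over $k[a_\chi,b_\chi:\chi\in I]$. It is finitely generated. We prove this for every subset of $I$ in place of $I$, by induction on its size. Let $x$ be $a_\chi$ or $b_\chi$. The part of $M(W)/x$ with $i_\chi\geq1$ embeds in $M(W\otimes\cone(x))$, and the part with $i_\chi=0$ is finitely generated by induction. By the graded Nakayama lemma, it is thus enough to treat $W\otimes\cone(x)$. Applying this to $a_\chi$ and then to $b_\chi$, we conclude by \eqref{e-ab}.

So $M(W)$ defines a coherent sheaf $\mathcal{M}(W)$ on $(\mathbb{P}^1_k)^I$, with coordinates $t_\chi=a_\chi/b_\chi$. The homological grading makes its support stable under simultaneous scaling of the $t_\chi$. The embedding above shows that
\begin{equation}\label{e-supp}
\mathrm{supp}\,\mathcal{M}(W)\cap\{x=0\}\subset\mathrm{supp}\,\mathcal{M}(W\otimes\cone(x)).
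\end{equation}
On the chart where no $a_\chi$ vanishes, $\mathcal{M}(\one)$ is given by the module $\hh(\Lambda_E)$. By Lemma \ref{l-ring}, this module is finitely generated over $k[\theta_1,\dots,\theta_r]$. Let $m$ be its Krull dimension. \\

\emph{Step 2: $m>r/2$.} We use a ghost argument, as in \cite{ABIM}. Let $W$ be geometric and bounded below. The truncations $\tau_{\geq j}\Phi_W$ induce a filtration of $\hh_n(W)$, which is finite by Lemma \ref{l-conv}. By Lemma \ref{l-geom}, its $j$-th graded piece is a subquotient of $h_{n-j}(\Fr^rZ)\otimes\pi_jW$. Looking at the lowest degree, we see that $\hh(W)\neq0$ if $\pi_*W\neq0$. Moreover, a map between such complexes which is zero on $\pi_*$ raises the filtration. For given $n$ at most $d$ values of $j$ contribute, so a composite of $d$ such maps is zero on $\hh$.

By homogeneous prime avoidance, there is a regular sequence $x_1,\dots,x_r$ of homogeneous elements of $\FF[\theta_1,\dots,\theta_r]$ whose first $m$ terms are a system of parameters for $\hh(\Lambda_E)$. Let $K_j$ be the Koszul object of $\Lambda_E$ on $x_1,\dots,x_j$. By Lemma \ref{l-ring}, $\pi_*K_j=R_E/(x_1,\dots,x_j)$, and the boundary map from $K_j$ to a shift of $K_{j-1}$ is zero on $\pi_*$. For $j\geq m$ the space $\hh(K_j)$ is finite dimensional. Replacing $x_{m+1},\dots,x_r$ successively by powers, we can assume that $x_j$ kills $\hh(K_{j-1})$ for $j>m$. The composite of the last $r-m$ boundary maps is then surjective onto $\hh(K_m)\neq0$. Hence $r-m<d\leq r/2$. \\

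\emph{Step 3: the support contains a rational line.} Let $X_0\subset(\mathbb{P}^1_k)^I$ be the closure of an $m$-dimensional component of the support of $\hh(\Lambda_E)$. By Lemma \ref{l-ring}, the homogenizations of the equations
$$t_{\chi+\chi'}=t_\chi+t_{\chi'},\qquad t_{\lambda\chi}=\lambda t_\chi$$
hold on $X_0$, for $\chi,\chi'$ independent and $\lambda\in\FF^\times$. So at a point of $X_0$, the characters with $t_\chi\neq\infty$ form, together with $0$, a subspace of $E^*$, and $\chi\mapsto t_\chi$ is linear on it.

Let $X\subset X_0$ be closed, irreducible and stable under scaling, and let $N\subset E^*$ be the subspace attached to its generic point. The open subset $X^\circ$ where the $t_\chi$ with $\chi\in N$ are all finite is a closed cone in the affine space $\mathrm{Hom}(N,k)$. If $\dim X>0$, its complement is non-empty, because $X$ is projective. It is the zero locus of $\prod_{\chi\in N\setminus0}b_\chi$, so its components have codimension one, and they are stable under scaling. We thus get a chain $X_0\supset X_1\supset\dots\supset X_m$, with subspaces $N_0\supsetneq N_1\supsetneq\dots\supsetneq N_m$. Since $2m>r$, there is an $i$ for which $N':=N_{i+1}$ is a hyperplane in $N:=N_i$.

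The cone $X_i^\circ$ contains the line $\mathrm{Hom}(N/N',k)$. Otherwise it would meet this line only at the origin, and so be finite over $\mathrm{Hom}(N',k)$. Each $t_\chi$ with $\chi\in N$ would then satisfy a monic equation over $k[t_{\chi'}:\chi'\in N']$. It would therefore be finite at the generic point of $X_{i+1}$, which is false for $\chi\notin N'$. \\

\emph{Step 4: conclusion.} Choose $\chi_0\in N\setminus N'$. At a non-zero point of the line just found, $a_{\chi_0}$ and $b_{\chi_0}$ do not vanish. By \eqref{e-supp}, there is therefore an $i\in\NN^I$ such that $\hh$ is non-zero on
$$\bigotimes_{\chi\in N'\setminus0}\cone(a_\chi)\otimes W\otimes P_{\chi_0},\qquad\text{where }W=u^i\otimes\bigotimes_{\chi\notin N}\cone(b_\chi).$$
Let $E''\subset E'\subset E$ be the annihilators of $N\supset N'$. The first factor is built from $\FF[E/E']$, so $\hh(\FF[E/E']\otimes W\otimes P_{\chi_0})\neq0$.

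Write $E'=E''\times C$. Let $c$ be the rank of $E''$, let $q=[E:E']$, and put $U=V^{\otimes q}$. The functor attached to the last complex is
$$V\longmapsto\Big(\big((U^{\otimes C})^{\otimes E''}\otimes W\big)^{E''}\otimes P\Big)^C.$$
The restriction of $W$ to $E''$ is bounded and geometric. By Lemma \ref{l-geom}, the inner complex has homology $(\Fr^cU)^{\otimes C}\otimes H_j(W^{E''})$, with the diagonal action of $C$. So our functor is a finite iterated extension of shifts of $\tate(\Fr^cU)$. It follows that $H(\tate((\Fr^cZ)^{\otimes q}))\neq0$, and $H(\tate\,\Fr^cZ)\neq0$ by Lemma \ref{l-tate}(1).
\end{proof}

\subsection{Passing to the perfection}

The perfection $\DD_\infty$ is again rigid and of moderate growth.

\begin{prop}\label{p-perf}
There is a K\"unneth functor $H'$ on $\DD_\infty$ such that, for all $Z\in\DD_\infty$,
\begin{equation}\label{e-star}
H'(Z)=0\iff H'(\Fr Z)=0\iff H'(\tate Z)=0.
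\end{equation}
Its restriction to $\DD$ is a non-principal ultraproduct of the functors $H\circ\Fr^c$.
\end{prop}

\begin{proof}
For $Z\in\DD$ put
$$N(Z)=\{c\in\NN:H(\Fr^cZ)\neq0\},\qquad G(Z)=\{c\in\NN:H(\tate\,\Fr^cZ)\neq0\}.$$
We have $N(Z\otimes Z')=N(Z)\cap N(Z')$, and $G(Z\otimes Z')\subset G(Z)\cap G(Z')$ by Lemma \ref{l-tate}(1). By \eqref{e-ss}, $c\in G(Z)$ implies that $c$ and $c+1$ lie in $N(Z)$.

All ultrafilters below are non-principal ultrafilters on $\NN$. Each one, $\mathcal{U}$, defines a prime ideal $\mathfrak{p}_{\mathcal{U}}=\{Z:N(Z)\notin\mathcal{U}\}$. Given a chain of such ideals, the sets $N(Z)$ for $Z$ outside their intersection are infinite and stable under finite intersections, so they lie in a common ultrafilter. By Zorn's lemma there is thus a minimal ideal $\mathfrak{p}$ of the form $\mathfrak{p}_{\mathcal{U}}$. By Proposition \ref{p-nonzero}, some ultrafilter $\mathcal{U}$ contains $G(Z)$ for all $Z\notin\mathfrak{p}$. Then $\mathfrak{p}_{\mathcal{U}}$ and $\mathfrak{p}_{\mathcal{U}+1}=\Fr^{-1}(\mathfrak{p}_{\mathcal{U}})$ are contained in $\mathfrak{p}$. By minimality both are equal to $\mathfrak{p}$.

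Consider, for $n\geq0$, the sets $G(Z)+n$ with $Z\notin\mathfrak{p}$, and $(\NN\setminus N(Z))+n$ with $Z\in\mathfrak{p}$. Since $\Fr^{-1}(\mathfrak{p})=\mathfrak{p}$, those with $n\leq n_0$ lie in $\mathcal{U}+n_0$. So some ultrafilter $\mathcal{U}'$ contains all of them. We send an object $Z$ of the $n$-th copy of $\DD$ to the object $(H(\Fr^{c-n}Z))_c$ of the ultrapower of $A$ along $\mathcal{U}'$. This defines a K\"unneth functor $H'$ on $\DD_\infty$, whose kernel on each copy of $\DD$ is $\mathfrak{p}$. This gives the first equivalence in \eqref{e-star}.

If $H'(Z)=0$, then $H'(\tate Z)=0$ by \eqref{e-ss}. For the converse, write $\tate$ as a sequential colimit of objects of $D^b(\Pol(1))$ through which the unit factors. By Lemma \ref{l-tate}(2), a K\"unneth functor is non-zero on $\tate Z$ if and only if the class of the name of $\mathrm{id}_Z$ is non-zero at every stage of this colimit. This condition passes to ultraproducts, so it holds for $H'$ when $Z\notin\mathfrak{p}$.
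\end{proof}

\section{Slopes}

In this section and in \S\ref{s-nil}, we assume that $\Fr$ is an equivalence of $\DD$ and that $H$ satisfies \eqref{e-star}. By Lemma \ref{l-compare}, the K\"unneth functors $H$ and $H\circ\Fr$ then kill the same morphisms.

We use the homological residue category $\cA$ of $H$ (compare \cite{BKS}). By definition, it is the quotient of the Freyd envelope of $\DD$ \cite[Ch.~5]{Ne} by the kernel of the exact functor extending $H$. It has the following properties.
\begin{itemize}
\item The functor $H$ factors through a homological functor $\DD\to\cA$, still denoted $H$, and an exact faithful functor $\cA\to A$. In particular $\cA$ has finite length.
\item Every object of $\cA$ is the image of a morphism $H(f)$. Every subobject of $H(Y)$ is such an image, for an $f$ with target $Y$.
\item Homological functors on $\DD$ which kill the morphisms killed by $H$ extend uniquely to exact functors on $\cA$. So do natural transformations and short exact sequences of such functors.
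\end{itemize}
The shift and $\Fr$ induce autoequivalences $V\mapsto V\langle1\rangle$ and $\Fr$ of $\cA$. Unless stated otherwise, simple objects and lengths now refer to $\cA$. Vanishing, exactness and inclusions of subobjects can be checked in $A$, where we can use tensor products.

\subsection{The canonical filtration}

Let $h$ be the $\otimes$-homological functor $X\mapsto(H\tate(X\otimes Z))_{Z\in\DD}$. By \eqref{e-star} it kills the same objects as $H$.

\begin{lem}\label{l-exact}
The functor $H\tate$ extends to an exact functor $\TT\colon\cA\to\Ind(\cA)$. For $V\neq0$ the object $\TT V$ is non-zero, and the multiplicity of a simple object $L\langle j\rangle$ in $\TT V$ is independent of $j$.
\end{lem}

\begin{proof}
Let $g\colon\one\to Y$ satisfy $H(g)\neq0$. By Lemmas \ref{l-compare} and \ref{l-tate}(2) we have $[g]\neq0$. The same holds for $g^{\otimes p-1}$, so $H\tate(Y^\vee)\to H(\tate\one)$ is an epimorphism by Lemma \ref{l-tate}(3). Now let $g'\colon\one\to Y'$ be killed by $H$. Its fiber is of the form $g^\vee\colon Y^\vee\to\one$ with $H(g)\neq0$, and so $[g']=0$. By Lemma \ref{l-tate}(2), $H\tate$ kills every morphism killed by $H$. This gives $\TT$.

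Let $V$ be the image of $H(f)$, for $f\colon X\to Y$. Fix $Z\in\DD$, and let $K(M)$ be the image of
$$f_*\colon H\tate_M(X,Z)\to H\tate_M(Y,Z).$$
We claim that $K$ sends short exact sequences of coefficients to long exact sequences.

Consider the map $\phi\colon Y^\vee\otimes X\to X^\vee\otimes Y$ given by $f'\mapsto ff'f$. In $A$, the image of $H(\phi)$ is $V^\vee\otimes V$, which contains the name of $H(f)$. So $H$ kills the composite of the name of $f$ with the map to $\cone(\phi)$. By the first part, the class of the name of $f$ lands in the image of $H\tate(\phi)$. Pulling back gives an epimorphism $U\to\one$ in $\Ind(A)$ and a map $U\to H\tate(Y^\vee\otimes X)$. Cup product and evaluation then give maps
$$\rho\colon U\otimes H\tate_M(Y,Z)\to H\tate_M(X,Z).$$
They are compatible with the long exact sequences in $M$, and $f_*\circ\rho\circ(U\otimes f_*)$ is the tensor product of $U\to\one$ with $f_*$. Hence the map of complexes $U\otimes K\to K$ factors through the exact complex $U\otimes H\tate_M(Y,Z)$. It is also surjective on homology, which proves the claim.

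If $\TT V=0$, then $K(\FF)=\TT V\otimes H(\tate Z)=0$. By the claim, $K(M)=0$ for all $M$ and all $Z$. So $h$ kills $f$, and $V=0$ by Lemma \ref{l-compare}.

Finally take $Z=\one$, and let $M$ be induced from a $C$-module $M_0$. The multiplicities in $K(M)$ are finite and $2$-periodic. By the claim, the difference between the multiplicities of $L$ and $L\langle1\rangle$ is additive in $M_0$. It vanishes for $M_0=\FF[C]$, hence also for $M_0=\FF$. In that case $K(M)=\TT V$.
\end{proof}

\begin{prop}\label{p-first}
The first spectral sequence in \eqref{e-ss} degenerates. The functors $H\circ\tau_{\geq j}\tate$ thus define a filtration of $\TT$ by exact subfunctors $\TT_{\geq j}$, with graded pieces $V\mapsto\Fr V\langle j\rangle$.
\end{prop}

\begin{proof}
Choose representatives for the simple objects of $\cA$ up to shift, and let $n(V)$ be the sum of their multiplicities in $\TT V$. By Lemma \ref{l-exact}, $n$ is additive, independent of the choice, and positive on non-zero objects. So $n(H(X))$ is at least the length of $H(X)$. The same sum for the initial term of the spectral sequence is the length of $H(\Fr X)$. The two lengths are equal, as $\Fr$ is an autoequivalence of $\cA$. So there can be no differential.
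\end{proof}

\subsection{The stupid filtration}

We recall two results from \cite{CEO}. A tensor category of finite length is \emph{Frobenius exact} if for every monomorphism $\one\to V$ the induced map $\one\to\mathrm{Sym}^pV$ is non-zero \cite[\S3]{CEO}. If it also has moderate growth, it admits an exact symmetric tensor functor to $\Ver_p$ \cite[Thm.~1.1]{CEO}.

The category $\Ver_p$ is the semisimplification of the category of representations of $C$. Its simple objects $L_1,\dots,L_{p-1}$ have Frobenius--Perron dimension greater than $1$, except for $L_1$ and $L_{p-1}$. These two generate super vector spaces (vector spaces if $p=2$). As a $C$-object, $L_i^{\otimes p}$ is the sum of a free object and of an invertible object tensored with one non-free Jordan block \cite[Ex.~3.8]{Os}.

\begin{lem}\label{l-frob}
The tensor category $A$ is Frobenius exact.
\end{lem}

\begin{proof}
On $D^b(A)$ we consider two $\otimes$-homological functors. The first, $h_1$, is homology. The second is
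$$h_2(K)=\big(\tH^*(C,(K\otimes K')^{\otimes p})\big)_{K'\in D^b(A)}.$$
It is homological because the cross terms in a $p$-th tensor power are induced. Write $\sch_1$ and $\sch_2$ for the corresponding sets of simple modules. We always have $\sch_2\subset\sch_1$. By \eqref{e-ss} and \eqref{e-star}, $h_2$ kills no non-zero object of the form $H(Z)$. So $\sch_2(H(X))=\sch_1(H(X))$ for $X\in\DD$.

Suppose that a monomorphism $g\colon\one\to V$ induces zero in $\mathrm{Sym}^pV$. By transfer, $g^{\otimes p}$ vanishes in the $C$-coinvariants of $V^{\otimes p}$. So its class in $\tH^0(C,V^{\otimes p})$ is killed by $\kappa$. As in the proof of Lemma \ref{l-tate}(3), after replacing $g$ by $g^{\otimes p-1}$ this class is zero. Then $h_2$ kills $g$.

Write $V$ as a subquotient of some $H(X)$, and let $V'$ be the sum of the two other graded pieces. By Lemma \ref{l-schur}(1),
$$\sch_1(V\oplus V')=\sch_1(H(X))=\sch_2(H(X))\subset\sch_2(V\oplus V').$$
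Let $Q$ be the cokernel of $g$. By Lemma \ref{l-schur}(2) and (1),
\begin{align*}
\sch_1(V\oplus V'\oplus\one[1])&\subset\sch_2(V\oplus V'\oplus\one[1])=\sch_2(Q\oplus V')\\
&\subset\sch_1(Q\oplus V')\subset\sch_1(V\oplus V').
\end{align*}
By Lemma \ref{l-schur}(3), this contradicts moderate growth.
\end{proof}

\begin{prop}\label{p-second}
The category $A$ admits an exact symmetric tensor functor to super vector spaces, and the second spectral sequence in \eqref{e-ss} degenerates.
\end{prop}

\begin{proof}
By Lemma \ref{l-frob} there is a tensor functor $A\to\Ver_p$. Let $\delta(V)$ be the Frobenius--Perron dimension of the image of $V$. Let $\alpha(V)$ be the largest $n$ such that the antisymmetrizer $\mathfrak{a}_n=\sum_{\sigma\in\Sigma_n}\mathrm{sgn}(\sigma)\sigma$ is non-zero on $V^{\otimes n}$. On $\Ver_p$ the function $\alpha$ is finite, additive, and positive on non-zero objects, so it is comparable to the length. Hence $\delta(V)=\lim_n\alpha(V^{\otimes n})^{1/n}$. As $H$ and $H\circ\Fr$ kill the same morphisms, it follows that $\delta(H(\Fr X))=\delta(H(X))$.

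We add up $\delta$ over the simple subquotients in $A$ which belong to a fixed set of representatives modulo $\langle2\rangle$. For $H(\tate X)$ the result is $2\delta(H(X))$, by Proposition \ref{p-first}. On $\Ver_p$, the functor $V\mapsto\tH^j(C,V^{\otimes p})$ is additive and sends simple objects to invertible objects. So for the initial term of the second spectral sequence, the result is twice the length of the image of $H(X)$ in $\Ver_p$. This length is at most $\delta(H(X))$, with equality only for super vector spaces. Since the abutment is a subquotient of the initial term, both assertions follow.
\end{proof}

Put $X^{(1)}=\tH^0(C,H(X^{\otimes p}))\in\cA$. In super vector spaces this becomes the usual Frobenius twist of $H(X)$. So $X\mapsto X^{(1)}$ is homological, is monoidal as a functor to $A$, and extends to an exact functor $V\mapsto V^{(1)}$ on $\cA$. It commutes with $\Fr$, and $(V\langle1\rangle)^{(1)}\simeq V^{(1)}\langle p\rangle$. Cup product identifies $\tH^{-j}(C,\FF)\otimes X^{(1)}$ with $\tH^{-j}(C,H(X^{\otimes p}))$.

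By Proposition \ref{p-second}, $\TT$ thus has an increasing filtration by exact subfunctors, with graded pieces $V^{(1)}\langle j\rangle$. We write $\Psi\subset\TT$ for the step coming from $P_{\leq0}$. Its graded pieces are those with $j\leq0$.

\subsection{The slope filtration}

Let $V\in\cA$ be simple. By Proposition \ref{p-first}, the simple subquotients of $\TT V$ are the $\Fr V\langle j\rangle$, each with multiplicity one. Comparing with the second filtration, we find a unique integer $m(V)$ with
$$V^{(1)}\simeq\Fr V\langle m(V)\rangle.$$
The subobject $\Psi V$ has the subquotients $\Fr V\langle j\rangle$ with $j\leq m(V)$. We have
\begin{equation}\label{e-m}
m(\one)=0,\qquad m(\Fr V)=m(V),\qquad m(V\langle1\rangle)=m(V)+p-1.
\end{equation}

\begin{lem}
The integer $m(V)$ is divisible by $p-1$.
\end{lem}

\begin{proof}
Assume $p$ odd, and put $m=m(V)$. We can choose $P$ to be a complex of modules over the normalizer $C\rtimes\FF^\times$ of $C$. Then $\FF^\times$ acts on $\TT$ and preserves both filtrations. It acts on $\tH^{-j}(C,\FF)$ by $\lambda^{\lfloor j/2\rfloor}$, for a faithful character $\lambda$. It acts on $V^{(1)}$ by a character $\epsilon$ with $\epsilon^2=1$, as one sees on super vector spaces. Computing the action on the subquotients $\Fr V\langle m\rangle$ and $\Fr V\langle m-1\rangle$ with each filtration gives
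$$\lambda^{\lfloor m/2\rfloor}=\epsilon,\qquad\lambda^{\lfloor(m-1)/2\rfloor}=\epsilon\lambda^{-1}.$$
So $m$ is even, and $\lambda^m=1$.
\end{proof}

\begin{df}
The \emph{slope} of a simple object $V\in\cA$ is the integer $m(V)/(p-1)$. The \emph{slopes} of $X\in\DD$ are those of the simple subquotients of $H(X)$.
\end{df}

\begin{prop}\label{p-slope}
Every $V\in\cA$ has a unique finite filtration $W_{\geq i}V$ such that all simple subquotients of $\gr_iV$ have slope $i$. Moreover, for $X,Y\in\DD$ the following hold.
\begin{enumerate}
\item The kernel of $H(\Fr X)\to H(S^pX)$ is $W_{\geq1}H(\Fr X)$.
\item In $A$, the filtration of $H(X\otimes Y)$ is the tensor product of the filtrations of $H(X)$ and $H(Y)$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $j$, and consider the map of exact functors $\Psi\oplus\TT_{\geq j}\to\TT$. Let $V$ be simple. The kernel $\Psi V\cap\TT_{\geq j}V$ has the subquotients $\Fr V\langle i\rangle$ with $j\leq i\leq m(V)$. By \eqref{e-m}, these satisfy $m\geq pj$. The cokernel has the subquotients with $m(V)<i<j$, and these satisfy $m<pj$. By d\'evissage, the same bounds hold for all $V$. So the connecting maps in the snake lemma vanish, and $\Psi\cap\TT_{\geq j}$ is an exact functor.

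Therefore $(\Psi\cap\TT_{\geq j})/(\Psi\cap\TT_{\geq j+1})$ is an exact subfunctor of $V\mapsto\Fr V\langle j\rangle$. On a simple object $V$ it is everything if $m(V)\geq j$, and zero otherwise. As $\Fr$ is an equivalence, this proves the existence of the filtration. Uniqueness is clear.

(1) Let $B^p(V)=(V^{\otimes p})_C$. The inclusion $\Fr=\tH^{-1}(C,V^{\otimes p})\subset B^p$ and the inclusion $\Fr\subset S^p$ factor through each other, by projection and by transfer. So we may replace $S^p$ by $B^p$. Now $B^p[1]$ is the cone of
$$(V^{\otimes p}\otimes P_{\leq0})^C\oplus\tau_{\geq2}\tate\longrightarrow\tate.$$
So after a shift, our map is $\TT_{\geq1}/\TT_{\geq2}\to\TT/(\Psi+\TT_{\geq2})$, followed by a monomorphism. Its kernel is the image of $\Psi\cap\TT_{\geq1}$, as required.

(2) We may prove the statement for $\Fr X$ and $\Fr Y$. The cup product respects $\Psi$ and the filtration $\TT_{\geq j}$. On graded pieces whose degrees are multiples of $p-1$, it induces the isomorphism $\Fr X\otimes\Fr Y\simeq\Fr(X\otimes Y)$ up to a unit. So the tensor product filtration $W'$ of $H(\Fr(X\otimes Y))$ satisfies $W'_{\geq i}\subset W_{\geq i}$.

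Put $z=[\ell]^{p-1}$. In the Grothendieck ring of $A$ we have
$$[X^{(1)}]=\sum_i[\gr_iH(\Fr X)]\,z^i.$$
The left side is multiplicative in $X$. So $W$ and $W'$ give the same sum for $X\otimes Y$, which means that
$$(1-z^{-1})\sum_i[W_{\geq i}/W'_{\geq i}]\,z^i=0.$$
The Grothendieck group is free over $\ZZ[z^{\pm1}]$, so the sum vanishes. All its terms are classes of objects, and hence $W=W'$.
\end{proof}

\section{Fiber functors}

\subsection{Non-nilpotent elements}\label{s-nil}

We keep the assumptions of \S3. The reduction to $p$-th powers in the next proof is the Sylow subgroup argument familiar from the abelian theory \cite{Co,CEO}.

\begin{lem}\label{l-iter}
For $q=p^r$ with $r\geq1$, the kernel of $H(\Fr^rX)\to H(S^qX)$ is $W_{\geq1}H(\Fr^rX)$.
\end{lem}

\begin{proof}
The case $r=1$ is Proposition \ref{p-slope}(1). For $r>1$, the inclusion $\Fr^r\subset S^q$ factors as
$$\Fr^r\longrightarrow\Fr\circ S^{q/p}\longrightarrow S^p\circ S^{q/p}\longrightarrow S^q.$$
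The index of $\Sigma_{q/p}\wr\Sigma_p$ in $\Sigma_q$ is prime to $p$. So the transfer $S^q\to S^p\circ S^{q/p}$ sends $x^q$ to a unit multiple of $(x^{q/p})^p$, and we may drop the last arrow without changing the kernel. By induction, the first arrow has kernel $W_{\geq1}$ after applying $H$, so its image has only slopes $\leq0$. The second arrow is injective on this image, by Proposition \ref{p-slope}(1).
\end{proof}

\begin{df}
A morphism $g\colon\one\to X_1\otimes\dots\otimes X_n$ is \emph{admissible} if it induces a non-zero map $\one\to\bigotimes_j\big(H(X_j)/W_{\geq1}\big)$ in $A$.
\end{df}

\begin{prop}\label{p-nil}
Let $g\colon\one\to X_1\otimes\dots\otimes X_n$.
\begin{enumerate}
\item If $H(g)\neq0$, there are slopes $i_j$ of $X_j$, with sum zero, such that $g\colon\one\to\bigotimes_jX_j[-i_j]$ is admissible.
\item If $g$ is admissible, it is not nilpotent in the algebra $\bigotimes_jS(X_j)$.
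\item Tensor products of admissible morphisms are admissible.
\end{enumerate}
\end{prop}

\begin{proof}
The object $\one$ has slope $0$. So $H(g)$ lands in $W_{\geq0}$ and is non-zero in $\gr_0$. By Proposition \ref{p-slope}(2), it has a non-zero component in some $\bigotimes_j\gr_{i_j}H(X_j)$ with $\sum i_j=0$. After shifting we may assume that all $i_j$ are zero. This component is then the image of $g$ in $\bigotimes_j(H(X_j)/W_{\geq1})$, which proves (1). Point (3) is clear.

For (2), write $W_{\geq1}H(X_j)$ as the image of $H(f_j)$. Then $g$ is admissible if and only if $H$ does not kill the composite $\one\to\bigotimes_j\cone(f_j)$. Since $\Fr$ preserves slopes and the morphisms not killed by $H$, it follows that $\Fr^r(g)$ is admissible. For $q=p^r$, the power $g^q$ is the composite
$$\one\xrightarrow{\Fr^r(g)}\bigotimes_j\Fr^rX_j\longrightarrow\bigotimes_jS^qX_j.$$
It is non-zero by Lemma \ref{l-iter}.
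\end{proof}

\subsection{The existence theorem}

\begin{thm}\label{t-main}
Let $T^\Theta$ be a polynomial $\Theta$-category of moderate growth. The following are equivalent.
\begin{enumerate}
\item There is a fiber functor $\omega\colon T^\Theta\to\QCoh^{\LSym}(K)$, for some field $K$.
\item There is a K\"unneth functor $H$ on $T^c$.
\end{enumerate}
Given $H$, one can choose $\omega$ so that $\omega(Z)\neq0$ for every $Z\in T^c$ such that $H(\Fr^cZ)\neq0$ for all large $c$.
\end{thm}

\begin{proof}
Given $\omega$, the homology of $\omega(-)\otimes_K\bar K$ is a K\"unneth functor. Conversely, let $H$ be given, and let $H'$ be the K\"unneth functor on the perfection of $T^c$ provided by Proposition \ref{p-perf}. We apply the notions of slope and admissibility to $T^c$ through its functor to the perfection.

For each admissible $g\colon\one\to X_1\otimes\dots\otimes X_n$ in $T^c$, consider the $\Theta$-algebra
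$$B_g=\big(S(X_1)\otimes\dots\otimes S(X_n)\big)[g^{-1}],$$
obtained by push-out along $\FF[x]\to\FF[x^{\pm1}]$. Let $B_0$ be the coproduct of all the $B_g$. By Proposition \ref{p-nil}(2) and (3), and since $\one$ is compact, $B_0\neq0$.

Let $\Gamma\colon T\to\QCoh(\FF)$ be the right adjoint of the structure functor. It preserves colimits and sends $\Theta$-algebras to $\LSym$-algebras. By Proposition \ref{p-points}, the non-zero $\LSym$-algebra $\Gamma(B_0)$ maps to a field $K$. Put $B=B_0\otimes_{\Gamma(B_0)}K$, so that $\Gamma(B)\simeq K$. We now work in $B\text{-}\Mod(T)$, where the graded endomorphism ring of $\one$ is $K$, and we write $X_B=X\otimes B$.

For each admissible $g$, the map $B_g\to B$ provides morphisms $y_j\colon(X_j)_B\to\one$ such that
\begin{equation}\label{e-unit}
(y_1\otimes\dots\otimes y_n)\circ g\in K^\times.
\end{equation}
Take $n=1$. By Proposition \ref{p-nil}(1), every $g\colon\one\to Y$ with $H'(g)\neq0$ is admissible, so it becomes a split monomorphism over $B$. If $f\colon Y'\to\one$ is killed by $H'$, this applies to $\one\to\cone(f)$, so $f$ becomes zero over $B$. By duality, a morphism of $T^c$ vanishes over $B$ if and only if $H'$ kills it. \\

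We claim that for $X\in T^c$, \emph{the module $X_B$ is a finite sum of objects $\one[i]$, where each $i$ is a slope of $X$.} Let $n=\alpha(H'(X))$, as in the proof of Proposition \ref{p-second}. The antisymmetrizer $\mathfrak{a}_{n+1}$ vanishes on $X_B^{\otimes n+1}$. So a summand of $X_B$ of the stated form has rank at most $n$. Choose one of maximal rank, and write $X_B=V\oplus X'$. By maximality, every composite $\one[i']\to X'\to\one[i]$, with $i$ a slope of $X$, is zero.

Apply Proposition \ref{p-nil}(1) to the name of $\mathfrak{a}_n$, viewed as a morphism to a tensor product of $2n$ factors $X$ or $X^\vee$. By \eqref{e-unit} we get maps $x_j\colon\one[i'_j]\to X_B$ and $y_j\colon X_B\to\one[i_j]$, with each $i_j$ a slope of $X$, such that
$$(y_1\otimes\dots\otimes y_n)\circ\mathfrak{a}_n\circ(x_1\otimes\dots\otimes x_n)\neq0.$$
This scalar is a signed sum of products of the composites $y_j\circ x_{j'}$, and only $V$ contributes to these. So $\mathfrak{a}_n$ acts on $V^{\otimes n}$ by a non-zero matrix over $K$. But the component of $\mathfrak{a}_{n+1}$ from $V^{\otimes n}\otimes X'$ to itself is $\mathfrak{a}_n\otimes\mathrm{id}_{X'}$. Hence $X'=0$, which proves the claim. \\

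It follows that $B\text{-}\Mod(T)$ is generated by its unit. So the right adjoint of $\QCoh(\FF)\to B\text{-}\Mod(T)$ is conservative. It also preserves colimits and satisfies the projection formula. Under these conditions, \cite[Prop.~1.13]{NT} identifies $B\text{-}\Mod(T^\Theta)$ with the $\Theta$-category of modules over $\Gamma(B)\simeq K$. We take for $\omega$ the composite
$$T^\Theta\longrightarrow B\text{-}\Mod(T^\Theta)\simeq\QCoh^{\LSym}(K).$$
It kills the same compact objects as $H'$, which gives the last assertion.
\end{proof}

We now specialize to the Tannakian situation. Call a polynomial $\Theta$-category \emph{pre-Tannakian} if $T^c$ is given a bounded $t$-structure such that $\otimes$ is $t$-exact, $\one$ lies in the heart, and the heart is a tensor category of finite length. This imposes no relation between the $t$-structure and the $\Theta$-structure.

\begin{cor}\label{c-deligne}
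Let $T^\Theta$ be a pre-Tannakian polynomial $\Theta$-category.
\begin{enumerate}
\item If the heart has moderate growth, then $T^\Theta$ has a fiber functor.
\item There is a fiber functor which is $t$-exact and conservative on $T^c$ if and only if the heart has moderate growth and $S^p$ sends the heart to connective objects.
\end{enumerate}
\end{cor}

\begin{proof}
Homology is a conservative K\"unneth functor $H$ from $T^c$ to the graded objects of the heart. If the heart has moderate growth, then so does $T^c$, and (1) follows from Theorem \ref{t-main}.

The conditions in (2) are necessary, because $\omega$ is then exact and faithful on the heart and commutes with free $\Theta$-algebras. Suppose that they hold. Every indecomposable injective strict polynomial functor of degree $p$ is a summand of $S^p$ or of the $p$-th tensor power. So $\Fr$ has a finite resolution by sums of such summands. Hence there is a $c_0$ such that $\Fr(X)[c_0]$ is connective for all $X$ in the heart. Applying this to the tensor powers of $X$ and of $X^\vee$ shows that $\Fr$ preserves the heart. It is an exact tensor functor there, and so it is faithful.

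Let $X\neq0$ lie in the heart. Then $H(\Fr^cX)$ is non-zero and concentrated in degree $0$ for all $c$. Let $V$ be a simple subquotient of $H'(X)$ in $\cA$. Both $V^{(1)}$ and $\Fr V$ lie in degree $0$, so $V$ has slope $0$. By Theorem \ref{t-main} and the claim in its proof, $\omega(X)$ is a non-zero vector space in degree $0$. As the $t$-structure is bounded, this proves (2).
\end{proof}

\begin{cor}
Suppose that the heart of a pre-Tannakian polynomial $\Theta$-category has finitely many simple objects. Then it is Tannakian. In particular the heart cannot be the category of super vector spaces for odd $p$, nor a category $\Ver_{p^n}$ other than vector spaces.
\end{cor}

\begin{proof}
The heart has moderate growth, so there is a fiber functor $\omega$. The complexes $\omega(X)$, for $X$ in the heart, all have homology in one finite range of degrees. Applying this to tensor powers shows that they lie in degree $0$. So $\omega$ restricts to an exact tensor functor from the heart to $K$-vector spaces.
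\end{proof}

\begin{rmk}\label{r-final}
The last proof also shows that for odd $p$ there is no exact symmetric monoidal functor $D^b(\Ver_p)\to\Perf(K)$. Yet $D^b(\Ver_p)$ has moderate growth and a K\"unneth functor. So Theorem \ref{t-main} is false for plain symmetric monoidal $\infty$-categories.

Corollary \ref{c-deligne} produces a fiber functor over a field extension, which is the starting datum of non-neutral Tannakian duality. We have not compared polynomial $\Theta$-categories with the algebraic $\Theta$-categories of \cite{NTV}, nor determined when $K$ can be taken to be the ground field.

Finally, it is natural to ask whether every non-zero polynomial $\Theta$-category of moderate growth has a fiber functor. Theorem \ref{t-main} reduces this to a question on its homotopy category: it would suffice to find one homological residue category which embeds in a tensor category and on which the shift has infinite order. We leave this question open.
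\end{rmk}

\appendix

\section{Points of $\LSym$-algebras}

For coconnective algebras the following statement is a consequence of the theory of affine stacks \cite{To}. The general case is special to characteristic $p$.

\begin{prop}\label{p-points}
Every non-zero $\LSym$-algebra $R$ over $\FF$ admits a morphism to a field.
\end{prop}

\begin{proof}
An $\LSym$-algebra over $\FF$ has a natural Frobenius endomorphism, given levelwise on the simplicial-cosimplicial models of \cite{BCN}. It is zero on $\pi_i$ for $i>0$. Indeed, by naturality it is enough to check this on the free algebra on a class of degree $i$. This is a simplicial commutative ring, for which the statement is proved in \cite[\S11]{BS}. The colimit of $R$ along Frobenius is therefore coconnective, and it is non-zero since its unit is non-zero. So we may assume that $R$ is coconnective.

Let $x\in\pi_{-i}R$ with $i>0$, and let $R'=R\otimes_{\LSym(\FF[-i])}\FF$ be the algebra obtained by killing $x$. It has an exhaustive increasing filtration with graded pieces $R\otimes\LSym^n(\FF[1-i])$, for $n\geq0$. These are coconnective, as one sees on cosimplicial models. So $R'$ is coconnective and $\pi_0R\to\pi_0R'$ is injective. Iterating this transfinitely, we map $R$ to a non-zero discrete ring, and such a ring has a residue field.
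\end{proof}

\end{document}
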